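\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\skj}{\sigma^n_{k,j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Young measures for passive vector advection by duality]{Young measures for passive vector advection under a stochastic scaling limit: a short proof by duality}
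\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori, Flandoli, Luongo and Tahraoui proved that the Young measures of a passive vector field, transported and stretched by a high frequency noise, converge to the solution of a deterministic Fokker--Planck equation. We give a short proof of their theorem, based on the finite dimensional It\^o formula, Parseval's identity and Doob's inequality. The limit semigroup is an average of dilations and rotations, so it contracts a scale invariant norm on test functions, and this norm controls every error term. Neither compactness nor moment estimates on the field are needed. The proof also gives the rate $1/n$, with constants independent of the initial condition.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the main theorem of Butori, Flandoli, Luongo and Tahraoui \cite[Theorem 2.10]{BFLT}, which describes the small scale oscillations of a passive vector field in a random flow. We keep their hypotheses, their notions of solution and their topology. The argument yields in addition a rate of convergence and a formula for the limit.

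\subsection{The passive vector field and its Young measure}
On the torus $\T^3$, consider
\[
dB^n=\sum_{k,j}\left(\skj\cdot\nabla B^n-B^n\cdot\nabla\skj\right)\circ dW^{k,j}_t,\qquad B^n|_{t=0}=\overline B_0,
\]
where the $\skj$ are divergence free Fourier modes with $n\le |k|\le 2n$. Scaling limits of this kind go back to Galeati \cite{Gal} for scalars, and were studied for magnetic fields in \cite{BL}. Here the amplitudes are chosen so that the covariance of the noise vanishes as $n\to\infty$, while that of its gradient, at a single point, has a nonzero limit. The same regime is used for polymers in \cite{FT,BT}. The theorem of \cite{BFLT} states that the measures $\mu_n(t,x,db)=\delta_{B^n_t(x)}(db)$ converge, in probability and uniformly in time, to the unique solution of
\[
\partial_t\mu=\operatorname{div}_b\left(\LL(b)\nabla_b\mu\right),\qquad \mu(0,x,db)=\delta_{\overline B_0(x)}(db),
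\]
where $\LL(b)$ is a multiple of $2|b|^2I-b\otimes b$. The mean of $\mu(t,x,\cdot)$ remains $\overline B_0(x)$, while its second moment grows exponentially.

The proof in \cite{BFLT}, the only one we know, starts by deriving a stochastic Vlasov equation for $\mu_n$ through a commutator lemma. Tightness follows from moment bounds on $B^n$, the Garsia--Rodemich--Rumsey inequality and a compactness criterion for paths of Young measures. Limit points are identified on a new probability space, given by the Jakubowski--Skorokhod theorem, and uniqueness for the limit equation comes from the superposition principle for diffusions.

\subsection{The duality argument}
We rely on two observations. First, $\mu_n$ satisfies the limit equation up to an error of order $1/n$, provided the derivatives in $b$ of a test function $f$ are measured by
\[
|b|\,|\nabla_bf|+|b|^2|\nabla_b^2f|.
\]
These weights absorb every factor $B^n$, so no estimate on $B^n$ is required. Second, the limit semigroup can be written as
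\[
P_tf(x,b)=\widehat\EE\left[f(x,M_tb)\right],
\]
where $M_t$ is a random multiple of a random orthogonal matrix. Hence $P_t$ does not increase the supremum of the quantity above. Testing with $P_{t-s}f$ now gives convergence when applied to $\mu_n$, and uniqueness when applied to a solution of the limit equation.

Most of the ingredients have been used before. The Vlasov equation, the limit of its coefficients and the bound on its martingale by orthogonality are in \cite{BFLT}; the last idea comes from \cite{Gal}. Replacing compactness by the semigroup of the limit equation is the method of Flandoli, Galeati and Luo \cite{FGL}, used for the field $B^n$ itself in \cite{BL}, and uniqueness by duality is classical. Our derivation of the Vlasov equation is an instance of the It\^o formula for variational solutions, see \cite{Kry} and the references there. The symmetry of the limit operator under dilations and rotations, and the resulting lognormal law, are familiar from isotropic flows \cite{BH,LJ} and from the Batchelor regime of the Kraichnan model \cite[Lecture 3]{Gaw}. What we add is the use of this symmetry to choose a norm in which the duality argument closes. All the facts about the model that we use are proved below.

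\subsubsection*{Plan of the Paper}
Section \ref{sec:setup} fixes the setting and states Theorem \ref{thm:main}. Section \ref{sec:proof} contains the whole proof. Neither appendix is used in it: Appendix \ref{app:wp} shows, for completeness, that $B^n$ exists and is unique, and Appendix \ref{app:rmk} comments on large values and on the scalar case.

\section{Functional Setting and Main Result}\label{sec:setup}

\subsection{Notation}
Let $\T^3=\R^3/(2\pi\Z)^3$ and $\Z^3_0=\Z^3\setminus\{0\}$, and fix $T,\chi>0$. We write $a\lesssim a'$ if $a\le Ca'$ with $C$ depending only on $\chi$. Vectors and matrices carry the Euclidean norm, and $S:S'=\sum_{l,m}S_{lm}S'_{lm}$. The spaces $H$ and $V$ consist of the zero mean, divergence free fields in $L^2(\T^3;\R^3)$ and $H^1(\T^3;\R^3)$ respectively. The $L^2$ norm is $\norm{\cdot}$, and $(v,w)=\int_{\T^3}v\cdot w\,dx$.

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. By $C_{\mathcal F}([0,T];H)$ we mean the continuous adapted processes with $\EE\sup_t\norm{X_t}^2<\infty$, and by $L^2_{\mathcal F}(0,T;V)$ the progressively measurable ones with $\EE\int_0^T\norm{X_t}_V^2dt<\infty$.

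We set $\D=C_c^\infty(\T^3\times\R^3)$, and $C_b^\infty$ denotes smooth functions that are bounded together with each of their derivatives. For a smooth $f=f(x,b)$ let
\begin{equation}\label{eq:norm}
\norm{f}_*=\sup_{\T^3\times\R^3}\Big(|f|+|\nabla_xf|+|\Delta_xf|+|b|\,|\nabla_bf|+|b|^2|\nabla^2_bf|\Big).
\end{equation}

\subsection*{Young Measures}
Let $\Y$ be the set of nonnegative Borel measures $\nu=\nu(x,db)\,dx$ on $\T^3\times\R^3$ whose first marginal is the Lebesgue measure, and write $\langle\nu,f\rangle=\int f\,d\nu$. We give $\Y$ the metrizable topology of weak convergence against $C_b(\T^3\times\R^3)$. All elements of $\Y$ have the same mass, so weak and vague convergence agree on $\Y$. Therefore, if a uniformly bounded sequence $(f_i)_{i\geq1}\subset\D$ spans a dense subspace of $C_0(\T^3\times\R^3)$, the distance
\begin{equation}\label{eq:metric}
\rho(\nu,\nu')=\sum_{i\ge1}2^{-i}\,|\langle\nu-\nu',f_i\rangle|
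\end{equation}
induces the topology of $\Y$. The uniform topology on $C([0,T];\Y)$ is the compact-open topology, so it does not depend on the compatible distance chosen on $\Y$. The same is then true of convergence in probability to a deterministic path.

\subsection{Main Result}
For $k\in\Z^3_0$ let $\{k/|k|,a_{k,1},a_{k,2}\}$ be an orthonormal basis of $\R^3$, with $a_{-k,j}=a_{k,j}$. Set
\[
\skj(x)=\theta^n_k\,a_{k,j}\,e^{ik\cdot x},\qquad
\theta^n_k=\sqrt\chi\,\frac{\mathbf 1_{\{n\le|k|\le2n\}}}{|k|^{5/2}},\qquad
\kappa_n=\frac23\sum_k(\theta^n_k)^2\lesssim n^{-2}.
\]
Sums over $k,j$ run over $\Z^3_0\times\{1,2\}$ and have finitely many nonzero terms. The $W^{k,j}$ are complex $(\mathcal F_t)$-Brownian motions with
\[
W^{-k,j}=\overline{W^{k,j}},\qquad [W^{k,j},W^{l,m}]_t=2t\,\mathbf 1_{\{l=-k,\ m=j\}}.
\]
Writing $G_{k,j}v=\skj\cdot\nabla v-v\cdot\nabla\skj$, the equation for $B^n$ has the It\^o form
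\begin{equation}\label{eq:spde}
dB^n_t=\kappa_n\Delta B^n_t\,dt+\sum_{k,j}G_{k,j}B^n_t\,dW^{k,j}_t,\qquad B^n_0=\overline B_0.
\end{equation}

\begin{definition}\label{def:spde}
A weak solution of \eqref{eq:spde} is a process $B^n\in C_{\mathcal F}([0,T];H)\cap L^2_{\mathcal F}(0,T;V)$ such that, almost surely, for all $\phi\in V$ and $t\in[0,T]$,
\[
(B^n_t,\phi)=(\overline B_0,\phi)-\kappa_n\int_0^t(\nabla B^n_s,\nabla\phi)\,ds+\sum_{k,j}\int_0^t(G_{k,j}B^n_s,\phi)\,dW^{k,j}_s.
\]
\end{definition}

For $\overline B_0\in V$ there is exactly one weak solution (see Appendix \ref{app:wp}), but we shall use only the definition. Put
\[
\mu_n(t)=\delta_{B^n_t(x)}(db)\,dx,\qquad \mu^0=\delta_{\overline B_0(x)}(db)\,dx.
\]
The map $v\mapsto\delta_{v(x)}(db)\,dx$ is continuous from $H$ to $\Y$, so $\mu_n$ is a random element of $C([0,T];\Y)$. To describe its limit, let
\[
c=\frac{8\pi\chi\log2}{15},\qquad \LL(b)=c\left(2|b|^2I-b\otimes b\right).
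\]
Since $\sum_l\partial_{b_l}\LL_{lm}(b)=c\,(4b_m-4b_m)=0$, we have
\[
\A f:=\operatorname{div}_b\left(\LL(b)\nabla_bf\right)=\LL(b):\nabla_b^2f.
\]
The limit equation is
\begin{equation}\label{eq:limit}
\partial_t\mu=\operatorname{div}_b\left(\LL(b)\nabla_b\mu\right),\qquad\mu(0)=\mu^0,
\end{equation}
understood as in \cite[Definition 4.8]{BFLT}.

\begin{definition}\label{def:limit}
A weak solution of \eqref{eq:limit} is a path $\mu\in C([0,T];\Y)$ such that $\mu(0)=\mu^0$, $\int_0^T\langle\mu(t),|b|^2\rangle\,dt<\infty$, and
\[
\int_0^T\langle\mu(s),\partial_sg_s+\A g_s\rangle\,ds=0\qquad\text{for all }g\in C^1_c\big((0,T);C^2_c(\T^3\times\R^3)\big).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\overline B_0\in V$. Equation \eqref{eq:limit} has a unique weak solution $\mu$, and $\mu_n\to\mu$ in probability in $C([0,T];\Y)$. For every $t\in[0,T]$,
\begin{equation}\label{eq:mean}
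\int_{\R^3}b\,\mu(t,x,db)=\overline B_0(x)\qquad\text{for a.e. }x\in\T^3.
\end{equation}
Moreover, with $\eps_n=Tn^{-1}+T^{1/2}n^{-3/2}$, every $f\in\D$ satisfies
\begin{align}
\sup_{t\le T}\big\|\langle\mu_n(t)-\mu(t),f\rangle\big\|_{L^2(\Omega)}&\lesssim\eps_n\norm{f}_*,\label{eq:rate1}\\
\Big\|\sup_{t\le T}|\langle\mu_n(t)-\mu(t),f\rangle|\Big\|_{L^2(\Omega)}&\lesssim\eps_n\big(\norm{f}_*+T\norm{\A f}_*\big).\label{eq:rate2}
\end{align}
\end{theorem}

The statement up to \eqref{eq:mean} is \cite[Theorem 2.10]{BFLT}. The two estimates are by-products of our proof.

\section{Proof of the Scaling Limit}\label{sec:proof}

There are three steps. In Section \ref{sec:vlasov} we show that $\mu_n$ solves \eqref{eq:limit} up to an error controlled by $\norm{\cdot}_*$. In Section \ref{sec:semigroup} we solve \eqref{eq:limit} by a semigroup that contracts this norm. In Section \ref{sec:conclusion} we combine the two facts.

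\subsection{The Vlasov Equation and its Error Terms}\label{sec:vlasov}
Define
\[
\LL^n(b)=\sum_{k,j}(\theta_k^n)^2(k\cdot b)^2\,a_{k,j}\otimes a_{k,j}
=\chi\sum_{n\le|k|\le2n}\frac{(k\cdot b)^2}{|k|^5}\Big(I-\frac{k\otimes k}{|k|^2}\Big).
\]

\begin{lemma}\label{lem:vlasov}
Let $0<\tau\le T$ and $u\in C_b^\infty([0,\tau]\times\T^3\times\R^3)$. Almost surely, for all $t\le\tau$,
\begin{equation}\label{eq:vlasov}
\langle\mu_n(t),u_t\rangle-\langle\mu^0,u_0\rangle
=\int_0^t\big\langle\mu_n(s),\partial_su_s+\kappa_n\Delta_xu_s+\LL^n:\nabla_b^2u_s\big\rangle\,ds-Z_t,
\end{equation}
where
\[
Z_t=\sum_{k,j}\int_0^tz_{k,j}(s)\,dW^{k,j}_s,\qquad
z_{k,j}(s)=\big\langle\mu_n(s),\skj\cdot\nabla_xu_s+(b\cdot\nabla\skj)\cdot\nabla_bu_s\big\rangle.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Two identities.} The coefficients $\theta^n_k$ are invariant under permutations and sign changes of the coordinates of $k$. Hence
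\begin{equation}\label{eq:iso}
\sum_{k,j}(\theta_k^n)^2a_{k,j}\otimes a_{k,j}=\sum_k(\theta^n_k)^2\Big(I-\frac{k\otimes k}{|k|^2}\Big)=\kappa_nI.
\end{equation}
For $v\in V$ we have
\begin{equation}\label{eq:G}
G_{k,j}v=\theta^n_ke^{ik\cdot x}\big(a_{k,j}\cdot\nabla v-i(k\cdot v)a_{k,j}\big),\qquad G_{-k,j}v=\overline{G_{k,j}v}.
\end{equation}
The cross terms in $G_{k,j}v\otimes G_{-k,j}v$ are odd in $k$, so \eqref{eq:iso} gives the pointwise identity
\begin{equation}\label{eq:cov}
\sum_{k,j}G_{k,j}v\otimes G_{-k,j}v=\kappa_n\sum_{m=1}^3\partial_mv\otimes\partial_mv+\LL^n(v).
\end{equation}
Next let $v$ be smooth, and evaluate the partial derivatives of $u$ at $(s,x,v(x))$. Integrating over $\T^3$ the divergence of the vector field with components $\nabla_bu\cdot\partial_mv-\partial_{x_m}u$, in which the mixed derivatives of $u$ cancel, we get
\begin{equation}\label{eq:ibp}
\int_{\T^3}\nabla_bu\cdot\Delta v\,dx=\int_{\T^3}\Big(\Delta_xu-\nabla_b^2u:\sum_{m=1}^3\partial_mv\otimes\partial_mv\Big)dx.
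\end{equation}

\emph{Step 2: It\^o formula.} Write $B=B^n$, let $\Pi_N$ be the projection on the Fourier modes of length at most $N$, and set $v^N=\Pi_NB$. The real and imaginary parts of $G_{k,j}B=\operatorname{curl}(B\times\skj)$ belong to $H$. So Definition \ref{def:spde} says that, in the finite dimensional space $\Pi_NH$,
\[
dv^N=\kappa_n\Delta v^Ndt+\sum_{k,j}\Pi_NG_{k,j}B\,dW^{k,j}.
\]
By It\^o's formula and \eqref{eq:ibp}, with $u$ and its derivatives evaluated at $(t,x,v^N_t(x))$,
\begin{equation}\label{eq:itoN}
\begin{split}
d\int_{\T^3}u\,dx={}&\int_{\T^3}\big(\partial_tu+\kappa_n\Delta_xu+\nabla_b^2u:Q^N\big)dx\,dt\\
&+\sum_{k,j}\int_{\T^3}\nabla_bu\cdot\Pi_NG_{k,j}B\,dx\,dW^{k,j},
\end{split}
\end{equation}
where
\[
Q^N=\sum_{k,j}\Pi_NG_{k,j}B\otimes\Pi_NG_{-k,j}B-\kappa_n\sum_{m=1}^3\partial_mv^N\otimes\partial_mv^N.
\]
Let $N\to\infty$ with $n$ fixed. Since $B\in L^2_{\mathcal F}(0,T;V)$, the fields $v^N$, $\nabla v^N$ and $\Pi_NG_{k,j}B$ converge to $B$, $\nabla B$ and $G_{k,j}B$ in $L^2(\Omega\times(0,T)\times\T^3)$. Thus $Q^N\to\LL^n(B)$ in $L^1$ by \eqref{eq:cov}. The derivatives of $u$ along $v^N$ are uniformly bounded and converge in measure, and $v^N_t\to B_t$ in $H$ for each $t$. By dominated convergence and the It\^o isometry, every term in the integrated form of \eqref{eq:itoN} converges in $L^1(\Omega)$.

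Finally, $x\mapsto u(s,x,B_s(x))$ is in $H^1$ for a.e.\ $(\omega,s)$, and its gradient is orthogonal to the divergence free field $\skj$. By the chain rule,
\[
\int_{\T^3}\nabla_bu\cdot(\skj\cdot\nabla B)\,dx=-\int_{\T^3}\skj\cdot\nabla_xu\,dx,
\]
so the limit of the stochastic term is $-Z_t$. This proves \eqref{eq:vlasov} for each $t$, and both sides are continuous in $t$.
\end{proof}

The amount by which $\mu_n$ fails to solve \eqref{eq:limit} is
\begin{equation}\label{eq:R}
R^n_t(u)=\langle\mu_n(t),u_t\rangle-\langle\mu^0,u_0\rangle-\int_0^t\langle\mu_n(s),\partial_su_s+\A u_s\rangle\,ds.
\end{equation}

\begin{proposition}\label{prop:error}
Let $u$ be as in Lemma \ref{lem:vlasov}, with $\norm{u_s}_*\le K$ for all $s\le\tau$. Then
\[
\Big\|\sup_{t\le\tau}|R^n_t(u)|\Big\|_{L^2(\Omega)}\lesssim\eps_nK.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vlasov},
\begin{equation}\label{eq:Rsplit}
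R^n_t(u)=\int_0^t\big\langle\mu_n(s),\kappa_n\Delta_xu_s+(\LL^n-\LL):\nabla_b^2u_s\big\rangle\,ds-Z_t.
\end{equation}

\emph{Step 1: The drift.} Setting $\xi=k/n$, we see that $\LL^n(b)$ is a Riemann sum of mesh $1/n$ for
\[
\chi\int_{1\le|\xi|\le2}\frac{(\xi\cdot b)^2}{|\xi|^5}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)d\xi
=4\pi\chi\log2\,\Big(\frac{|b|^2I}{3}-\frac{|b|^2I+2\,b\otimes b}{15}\Big)=\LL(b).
\]
Here we used polar coordinates and the second and fourth moments of the uniform law on the sphere. On the shell, the integrand and its gradient in $\xi$ are $O(|b|^2)$, and the cells that meet the boundary of the shell have total volume $O(1/n)$. Hence $|\LL^n(b)-\LL(b)|\lesssim|b|^2/n$. By \eqref{eq:norm} and $\kappa_n\lesssim n^{-2}$, the time integral in \eqref{eq:Rsplit} is $\lesssim TK/n$ in absolute value.

\emph{Step 2: The martingale.} Fix $s$ and consider the vector and matrix fields
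\[
F(x)=(\nabla_xu_s)(x,B^n_s(x)),\qquad S(x)=(\nabla_bu_s)(x,B^n_s(x))\otimes B^n_s(x).
\]
Both are bounded by $K$, by \eqref{eq:norm}. With the notation $\widehat F(k)=\int_{\T^3}e^{ik\cdot x}F(x)\,dx$,
\[
z_{k,j}(s)=\theta^n_k\,a_{k,j}\cdot\big(\widehat F(k)+i\widehat S(k)k\big).
\]
Since $(\theta^n_k)^2\le(\theta^n_k)^2|k|^2\le\chi n^{-3}$, Parseval's identity gives
\[
\sum_{k,j}|z_{k,j}(s)|^2\lesssim n^{-3}\sum_k\big(|\widehat F(k)|^2+|\widehat S(k)|^2\big)\lesssim n^{-3}K^2.
\]
The real martingale $Z$ has quadratic variation $2\int_0^t\sum_{k,j}|z_{k,j}|^2ds$. By Doob's inequality, $\EE\sup_{t\le\tau}|Z_t|^2\lesssim Tn^{-3}K^2$.
\end{proof}

\subsection{The Limit Equation}\label{sec:semigroup}
Let $e_1,e_2,e_3$ be the canonical basis of $\R^3$. Since $\sum_m(e_m\times b)\otimes(e_m\times b)=|b|^2I-b\otimes b$,
\[
2\LL(b)=2c\,b\otimes b+4c\sum_{m=1}^3(e_m\times b)\otimes(e_m\times b).
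\]
Thus $\A$ is the generator of the linear It\^o equation
\begin{equation}\label{eq:sde}
db_t=\sqrt{2c}\;b_t\,d\beta^0_t+2\sqrt c\,\sum_{m=1}^3e_m\times b_t\,d\beta^m_t,\qquad b_0=b.
\end{equation}
Here $\beta^0,\dots,\beta^3$ are independent real Brownian motions on an auxiliary probability space, with expectation $\widehat\EE$. The solution is a square integrable martingale, and by linearity $b_t=M_tb$ for a continuous matrix process $M_t$. Define
\[
P_tf(x,b)=\widehat\EE\left[f(x,M_tb)\right].
\]

\begin{lemma}\label{lem:semigroup}
Let $f\in\D$, $0<t\le T$ and $u_s=P_{t-s}f$. Then $u\in C_b^\infty([0,t]\times\T^3\times\R^3)$ and
\[
\partial_su_s+\A u_s=0,\qquad\norm{u_s}_*\le\norm{f}_*.
\]
\end{lemma}

\begin{proof}
As $e_m\times b_t$ is orthogonal to $b_t$, It\^o's formula gives $d|b_t|^2=|b_t|^2(2\sqrt{2c}\,d\beta^0_t+10c\,dt)$. Therefore
\begin{equation}\label{eq:length}
|M_tb|=r_t|b|,\qquad r_t=\exp\big(\sqrt{2c}\,\beta^0_t+3ct\big).
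\end{equation}
Almost surely this holds for all $t$ and all rational $b$, hence for all $b$. So $M_t/r_t$ is an orthogonal matrix.

If $M$ is a positive multiple of an orthogonal matrix, then $M\LL(b)M^\top=\LL(Mb)$. Writing $f^M(x,b)=f(x,Mb)$, the chain rule gives
\begin{equation}\label{eq:invariance}
\|f^M\|_*=\norm{f}_*,\qquad\A(f^M)=(\A f)^M.
\end{equation}
Since $\sup_{t\le T}r_t$ has finite moments of all orders, we may differentiate $P_tf$ in $(x,b)$ under the expectation any number of times. The derivatives are bounded and jointly continuous on $[0,T]\times\T^3\times\R^3$. Averaging \eqref{eq:invariance} gives $\norm{P_tf}_*\le\norm f_*$ and $\A P_tf=P_t\A f$. Finally, by It\^o's formula,
\begin{equation}\label{eq:dynkin}
P_tf=f+\int_0^tP_s\A f\,ds.
\end{equation}
Hence $\partial_tP_tf=P_t\A f=\A P_tf$. As $\A f\in\D$, iteration gives the regularity in time.
\end{proof}

\begin{proposition}\label{prop:limit}
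Let $\mu(t,x,\cdot)$ be the law of $M_t\overline B_0(x)$, so that
\begin{equation}\label{eq:mu}
\langle\mu(t),f\rangle=\langle\mu^0,P_tf\rangle.
\end{equation}
Then $\mu$ is the unique weak solution of \eqref{eq:limit}, and it satisfies \eqref{eq:mean}.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} Clearly $\mu(0)=\mu^0$, and $\mu\in C([0,T];\Y)$ by dominated convergence. By \eqref{eq:length}, $\langle\mu(t),|b|^2\rangle=e^{10ct}\|\overline B_0\|^2$. To obtain the identity in Definition \ref{def:limit}, apply It\^o's formula to $g_t(x,M_t\overline B_0(x))$, take the expectation and integrate in $x$. Relation \eqref{eq:mean} holds because $M_tb$ is a martingale.

\emph{Step 2: Uniqueness.} Let $\nu$ be a weak solution, and let $f,t,u$ be as in Lemma \ref{lem:semigroup}. Take $\zeta\in C_c^\infty(0,t)$ and $\gamma\in C_c^\infty(\R^3)$ with $\gamma=1$ on the unit ball, and set $\gamma_\lambda(b)=\gamma(b/\lambda)$. The test function $g=\zeta\gamma_\lambda u$ gives
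\[
\int_0^t\zeta'(s)\langle\nu(s),\gamma_\lambda u_s\rangle\,ds
=-\int_0^t\zeta(s)\big\langle\nu(s),\,u_s\A\gamma_\lambda+2\nabla\gamma_\lambda\cdot\LL\nabla_bu_s\big\rangle\,ds.
\]
The function in the last bracket vanishes for $|b|<\lambda$. It is bounded by a constant times $\norm{\gamma_\lambda}_*\norm{u_s}_*\le\norm{\gamma}_*\norm{f}_*$. Letting $\lambda\to\infty$, we get $\int_0^t\zeta'(s)\langle\nu(s),u_s\rangle\,ds=0$ for every $\zeta$. The function $s\mapsto\langle\nu(s),u_s\rangle$ is continuous on $[0,t]$, hence constant. So $\langle\nu(t),f\rangle=\langle\mu^0,P_tf\rangle$ for all $f\in\D$, which means $\nu(t)=\mu(t)$.
\end{proof}

\subsection{Convergence of the Young Measures}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:limit}, only the convergence and the two estimates remain. Let $f\in\D$, $0<t\le T$ and $u_s=P_{t-s}f$. By Lemma \ref{lem:semigroup} the time integral in \eqref{eq:R} vanishes, so \eqref{eq:mu} gives
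\[
\langle\mu_n(t)-\mu(t),f\rangle=R^n_t(u).
\]
Proposition \ref{prop:error} with $K=\norm f_*$ proves \eqref{eq:rate1}.

Next use \eqref{eq:R} with the time independent test function $f$, and subtract \eqref{eq:dynkin} integrated against $\mu^0$:
\[
\langle\mu_n(t)-\mu(t),f\rangle=R^n_t(f)+\int_0^t\langle\mu_n(s)-\mu(s),\A f\rangle\,ds.
\]
Take the supremum in $t$ and then the norm in $L^2(\Omega)$. The first term is $\lesssim\eps_n\norm f_*$ by Proposition \ref{prop:error}. The second is $\lesssim T\eps_n\norm{\A f}_*$ by Minkowski's inequality and \eqref{eq:rate1} applied to $\A f\in\D$. This proves \eqref{eq:rate2}.

Finally, normalize the functions in \eqref{eq:metric} so that $\norm{f_i}_*+T\norm{\A f_i}_*\le1$. Then \eqref{eq:rate2} gives
\[
\EE\Big[\sup_{t\le T}\rho\big(\mu_n(t),\mu(t)\big)\Big]\lesssim\eps_n\longrightarrow0,
\]
so $\mu_n\to\mu$ in probability in $C([0,T];\Y)$.
\end{proof}

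\appendix

\section{Well-Posedness of the Stochastic Equation}\label{app:wp}

The next statement is contained in \cite[Theorem 2.9]{BFLT}. We include a standard Galerkin proof, so that nothing in this note depends on that paper.

We use the It\^o formula for the square of the norm \cite[Theorem 4.2.5]{LR}, in the following form. Let $X_0\in H$ and $Y\in L^2_{\mathcal F}(0,T;V')$. Let $U_{k,j}=\overline{U_{-k,j}}$ be finitely many processes with real and imaginary parts in $L^2_{\mathcal F}(0,T;H)$. Suppose that
\[
X_t=X_0+\int_0^tY\,ds+\sum_{k,j}\int_0^tU_{k,j}\,dW^{k,j}
\]
agrees $dt\otimes\PP$-a.e.\ with an element of $L^2_{\mathcal F}(0,T;V)$. Then $X\in C_{\mathcal F}([0,T];H)$ and
\begin{equation}\label{eq:energy}
\EE\norm{X_t}^2=\norm{X_0}^2+2\,\EE\int_0^t\Big(\langle Y,X\rangle_{V',V}+\sum_{k,j}\norm{U_{k,j}}^2\Big)ds.
\end{equation}

\begin{proposition}
For every $n\geq1$ and $\overline B_0\in V$, equation \eqref{eq:spde} has exactly one weak solution.
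\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} For smooth $v\in V$, writing $a=a_{k,j}$, formula \eqref{eq:G} gives
\[
|\partial_mG_{k,j}v|^2=(\theta^n_k)^2\Big(|a\cdot\nabla\partial_mv+k_m(k\cdot v)a|^2+|k_m\,a\cdot\nabla v-(k\cdot\partial_mv)a|^2\Big).
\]
Expand the first square and integrate its cross term by parts. By \eqref{eq:iso} and Poincar\'e's inequality,
\[
\sum_{k,j}\norm{\nabla G_{k,j}v}^2\le\kappa_n\norm{\Delta v}^2+C_n\norm{\nabla v}^2.
\]
Let $w^N$ solve the linear equation $dw^N=\kappa_n\Delta w^Ndt+\sum_{k,j}\Pi_NG_{k,j}w^NdW^{k,j}$ in $\Pi_NH$, with $w^N_0=\Pi_N\overline B_0$. It\^o's formula and the last inequality give
\[
\frac{d}{dt}\EE\|\nabla w^N_t\|^2\le2C_n\,\EE\|\nabla w^N_t\|^2.
\]
So a subsequence converges weakly in $L^2_{\mathcal F}(0,T;V)$ to some $w$. Test the equation for $w^N$ against a trigonometric polynomial in $V$. Both integrals are bounded linear functions of $w^N$ with values in $L^2(\Omega\times(0,T))$, so they pass to the weak limit. Therefore $w$ agrees a.e.\ with
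\[
B^n_t:=\overline B_0+\kappa_n\int_0^t\Delta w\,ds+\sum_{k,j}\int_0^tG_{k,j}w\,dW^{k,j}.
\]
By the result quoted above, $B^n\in C_{\mathcal F}([0,T];H)$, and so $B^n$ is a weak solution.

\emph{Step 2: Uniqueness.} If $X$ is the difference of two weak solutions, then \eqref{eq:energy} and the trace of \eqref{eq:cov} give
\[
\EE\norm{X_t}^2=2\,\EE\int_0^t\int_{\T^3}\operatorname{Tr}\LL^n(X_s)\,dx\,ds\lesssim\int_0^t\EE\norm{X_s}^2ds.
\]
Gr\"onwall's lemma yields $X=0$.
\end{proof}

\section{Some Remarks on Large Values and on the Scalar Case}\label{app:rmk}

\begin{remark}
Let $t>0$ and $\overline B_0(x)\neq0$. By \eqref{eq:length}, under $\mu(t,x,\cdot)$ the variable $\log|b|$ is Gaussian, with mean $\log|\overline B_0(x)|+3ct$ and variance $2ct$. In particular $\mu(t,x,\{|b|>R\})>0$ for every $R$. In \cite[Appendix B]{BFLT} this positivity is deduced from the support theorem.
\end{remark}

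\begin{remark}
The scalar result \cite[Theorem 2.7]{BFLT} follows in the same way, and the computation then reduces to that of \cite{FGL}. On $\T^d$, $d\geq2$, the equation is
\[
d\vartheta^n=\kappa\Delta\vartheta^ndt+\sum_{k,j}\skj\cdot\nabla\vartheta^n\,dW^{k,j},\qquad\vartheta^n_0=\overline\vartheta_0,
\]
with $\vartheta^n\in C_{\mathcal F}([0,T];L^2)\cap L^2_{\mathcal F}(0,T;H^1)$. Now $j\le d-1$, and $(\theta^n_k)^2$ is proportional to $|k|^{-d}\mathbf 1_{\{n\le|k|\le2n\}}$, normalized so that the sum in \eqref{eq:iso} equals $\kappa I$. In particular $(\theta^n_k)^2\le C_d\,\kappa\,n^{-d}$. The proof of Lemma \ref{lem:vlasov} applies with the stretching terms deleted. For $\varphi\in C_b^\infty(\R)$ and $\psi\in C^\infty(\T^d)$, take $u_s(x,b)=\varphi(b)\psi_s(x)$ with $\psi_s=e^{\kappa(t-s)\Delta}\psi$. The drift vanishes, and
\[
\big(\varphi(\vartheta^n_t)-e^{\kappa t\Delta}[\varphi(\overline\vartheta_0)],\psi\big)=-\sum_{k,j}\int_0^t\big(\skj,\varphi(\vartheta^n_s)\nabla\psi_s\big)\,dW^{k,j}_s.
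\]
By Parseval's identity and $2\kappa\int_0^t\norm{\nabla\psi_s}^2ds\le\norm\psi^2$, the second moment of the left-hand side is at most $C_d'\,n^{-d}\norm\varphi_\infty^2\norm\psi^2$. By bounded pointwise approximation, this bound extends to all bounded continuous $\varphi$ and $\psi$. Hence the limit Young measure is $\int_{\T^d}p(\kappa t,x-y)\,\delta_{\overline\vartheta_0(y)}\,dy$, where $p$ is the heat kernel. It solves the heat equation in $x$, and its mean is $e^{\kappa t\Delta}\overline\vartheta_0$.
\end{remark}

\end{document}
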